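\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\e{\varepsilon}
\def\ph{\varphi}
\def\ZZ{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\Sph{\mathbb{S}^{d-1}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\one{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal bounds for the permeability of porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Cross-property bounds estimate the permeability of a porous medium of unknown geometry from measurements of diffusion or conduction in its pores (see \cite{Tbook}). In the simplest case of steady flow through a periodic pore space $\Omega\subset\rr^d$, they compare the periodic solutions of
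\begin{equation}\label{cell}
-\Delta u+\nabla p=\xi,\quad \dv u=0\qquad\hbox{and}\qquad -\Delta w=1\qquad\hbox{in }\Omega,
\end{equation}
where $u$ and $w$ vanish in the solid. The permeability tensor $K$ of Darcy's law is defined by $K\xi=\av{u}$, the brackets denoting the mean value. The number $\tau=\av{w}$ is the inverse of the trapping constant. It equals the porosity $\ph$ times the mean survival time of a particle which diffuses in the pores and is absorbed at their walls.

In 1990 Torquato proved that $K\le\tau I$ for every geometry \cite{T90} (see \cite{WJS,AT} for related bounds). Equality holds along parallel channels. For an isotropic medium, $K=kI$, the classical three-dimensional examples give less. A dilute array of balls has $k/\tau\to2/3$, and the same factor relates certain variational upper bounds for $k$ to the corresponding upper bounds for $\tau$ (\cite{RT,TP}). Such relations between bounds do not compare $k$ with $\tau$, and to our knowledge the best constant for isotropic media has remained undetermined between $2/3$ and $1$. A second question is whether the estimate improves if one also knows the conductivity $\sigma$ of the medium saturated with a fluid of unit conductivity (the inverse of the formation factor). Torquato and Kim \cite{TK} conjectured that $k\le\sigma\tau/\ph$ for a wide class of media.

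In this paper we answer both questions, by determining the closure of the set of all quadruples $(\ph,\sigma,\tau,K)$ in every dimension $d\ge2$. The only constraints involving $K$ or $\tau$ are
\begin{equation}\label{static}
0\le K\le\tau I,\qquad \tr K\le(d-1)\tau .
\end{equation}
In particular $k\le\frac23\tau$ for isotropic media in $\rr^3$. The constant is optimal for every value of the porosity and of the formation factor, so that no bound $k\le C\sigma\tau/\ph$ holds for all media.

We also treat unsteady flows, for which $-\Delta$ is replaced in (\ref{cell}) by $s-\Delta$, with a Laplace variable $s>0$. This gives the dynamic permeability $K_s$ and its scalar counterpart $\tau_s$ (see \cite{JKD,AT,LLAT}). We show that $0\le K_s\le\tau_sI$ and
\begin{equation}\label{dynamic}
\tr\bigl(K_s(I-sK_s)^{-1}\bigr)\le\frac{(d-1)\tau_s}{1-s\tau_s},
\end{equation}
and that for each $s$ these inequalities, together with $s\tau_s\le\ph$, describe the closure of the set of triples $(\ph,\tau_s,K_s)$. As $s\to+\infty$, (\ref{dynamic}) becomes the Hashin--Shtrikman bound for $\sigma$, in the anisotropic form of Murat--Tartar and Lurie--Cherkaev (\cite{HS,Tar,LC}). That bound and (\ref{static}) are thus the two ends of one family of optimal inequalities.

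The proof of (\ref{dynamic}) is short. It rests on the fact that the symbol of the projection on solenoidal fields has trace $d-1$. This is the mechanism of the trace bounds for composites (see \cite{Milton}), and of the comparisons between the drag and the capacity of a single body (\cite{W,HD}). To prove optimality we use media with two pore systems on separate scales, as in double-porosity models \cite{ADH}. A network of fissures of negligible volume determines $\tau$ and $K$, while much finer pores determine $\ph$ and $\sigma$.

Lastly, the value $2/3$ is not only a limit. We construct cubic arrays of grains, with positive volume fraction, for which $k=\frac23\tau$ exactly. They solve a free-boundary problem for the bilaplacian, and play for Stokes flow the role of the periodic optimal inclusions of elasticity and conductivity (\cite{V,LJL}).

\section{Notation}
Let $d\ge2$. A {\em medium} is a non-empty open set $\Omega\subset\rr^d$ whose complement has positive measure, and which is periodic with respect to a cubic lattice of arbitrary size and orientation. Its porosity is $\ph=\av{\one_\Omega}\in(0,1)$. We denote by $\cD(\Omega)$ the space of smooth periodic functions with support in $\Omega$, and by $\cV(\Omega)$ the space of solenoidal fields in $\cD(\Omega)^d$.

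For scalar or vector periodic functions we set
$$
(u,v)_s=\av{\nabla u\cdot\nabla v}+s\av{u\cdot v}\quad(0\le s<\infty),\qquad (u,v)_\infty=\av{u\cdot v},
$$
with the corresponding norms $\|\cdot\|_s$. For $s\in[0,\infty]$ we define
\begin{equation}\label{def}
\tau_s=\sup_{z\in\cD(\Omega)}\bigl(2\av{z}-\|z\|_s^2\bigr),\qquad
K_s\xi\cdot\xi=\sup_{v\in\cV(\Omega)}\bigl(2\av{v}\cdot\xi-\|v\|_s^2\bigr).
\end{equation}
We write $\tau_s(\Omega)$, etc., when the medium has to be specified. By the Poincar\'e inequality and the Riesz theorem there are maximizers $w$ and $u^\xi$ in the closures of $\cD(\Omega)$ and $\cV(\Omega)$. For all $z$ and $v$ in these closures they satisfy
\begin{equation}\label{EL}
(w,z)_s=\av{z},\qquad (u^\xi,v)_s=\av{v}\cdot\xi,
\end{equation}
and hence
\begin{equation}\label{energy}
\av{w}=\|w\|_s^2=\tau_s>0,\qquad \av{u^\xi}=K_s\xi,\qquad (u^\xi,u^\eta)_s=K_s\xi\cdot\eta .
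\end{equation}
The quantities $\tau$ and $K$ of the Introduction are $\tau_0$ and $K_0$. For $s=\infty$ we have $w=\one_\Omega$ and $\tau_\infty=\ph$, and we set $\sigma=K_\infty$.

A medium is {\em regular} if its boundary is Lipschitz. For regular media we use three standard facts (see \cite{Temam}, Chapter I).

(a) The closure of $\cD(\Omega)$ consists of the periodic $H^1$ functions ($L^2$ functions if $s=\infty$) which vanish a.e.\ outside $\Omega$. The closure of $\cV(\Omega)$ consists of the fields with such components which are solenoidal in $\rr^d$.

(b) There is a periodic, locally square-integrable pressure $p^\xi$ such that
\begin{equation}\label{press}
(u^\xi,v)_s=\av{v}\cdot\xi+\av{p^\xi\dv v}\qquad\hbox{for all }v\in\cD(\Omega)^d.
\end{equation}

(c) We have $\sigma\xi\cdot\xi=\inf\av{\one_\Omega|\xi+\nabla\psi|^2}$, the infimum being taken over smooth periodic $\psi$. Thus $\sigma$ is the usual effective conductivity.

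Note that $K_s$ is diagonal if $\Omega$ is invariant under the coordinate reflections. It is a multiple of $I$ if $\Omega$ has the symmetries of the cube.

\section{Operations on porous media}
In this section we compute the effect of some modifications of a medium. The first one is a dilation, which leaves $\ph$ and $\sigma$ unchanged. From (\ref{def}) we have, for $s<\infty$,
\begin{equation}\label{dil}
\tau_s(\lambda\Omega)=\lambda^2\tau_{\lambda^2s}(\Omega),\qquad K_s(\lambda\Omega)=\lambda^2K_{\lambda^2s}(\Omega).
\end{equation}
Writing the test functions in (\ref{def}) as $z/s$ and $v/s$, we also obtain
\begin{equation}\label{high}
s\tau_s\to\ph,\qquad sK_s\to\sigma\qquad\hbox{as }s\to+\infty .
\end{equation}

\begin{remark}\label{usc}
Let $\Omega$ be regular, and let $\Omega_n\supset\Omega$ be media with the same lattice and $\sup_n\ph(\Omega_n)<1$. Suppose that the weak limits of all sequences $z_n\in\cD(\Omega_n)$ with $\|z_n\|_s$ bounded vanish a.e.\ outside $\Omega$. Then $\tau_s(\Omega_n)\to\tau_s(\Omega)$ and $K_s(\Omega_n)\to K_s(\Omega)$. Indeed, one inequality follows from the inclusion. The other follows from (a) and the weak upper semicontinuity of the functionals in (\ref{def}).
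\end{remark}

\begin{lemma}[regularization]\label{reg}
For every medium and every $s$, the quadruple $(\ph,\sigma,\tau_s,K_s)$ is a limit of quadruples of connected media with smooth boundary. Cubic symmetry can be preserved.
\end{lemma}

\begin{proof}
Take a smooth periodic function which is positive exactly on $\Omega$. Its superlevel sets at small regular values are smooth and exhaust $\Omega$. Their quadruples converge, since each test function is eventually supported in them. We may therefore suppose that $\Omega$ is regular.

Let $G$ be a connected periodic union of segments, finitely many per cell, which meets every component of $\Omega$. The union $\Omega^\rho$ of $\Omega$ and the open $\rho$-neighbourhood of $G$ is connected. By Remark \ref{usc} its quadruple tends to that of $\Omega$ as $\rho\to0$. We finally exhaust $\Omega^\rho$ as above, keeping only the component which contains $G$. All the choices can be made symmetric.
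\end{proof}

\begin{lemma}[addition of fine pores]\label{fine}
Let $A$ and $B$ be regular media with the same lattice, and let $B_n=B\cup\frac1nA$. Then for every $s<\infty$
$$
\ph(B_n)\to\ph(B)+(1-\ph(B))\ph(A),\qquad \tau_s(B_n)\to\tau_s(B),\qquad K_s(B_n)\to K_s(B).
$$
Moreover, for every $\e>0$ there is a constant $C$, depending only on $\e$ and on $A$ up to dilations, such that
\begin{equation}\label{sig}
\sigma(A)\le\sigma(B_n)\le\sigma(A)+(\e+C\ph(B))I\qquad\hbox{for all }n.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\chi_n=1-\one_{A/n}$ converge weakly to $1-\ph(A)>0$, which gives the limit of the porosities. Let $z_n\in\cD(B_n)$ with $\|z_n\|_s$ bounded. Up to a subsequence, $z_n\to z$ strongly in $L^2$. Since $\chi_nz_n=0$ outside $B$, we get $z=0$ there, and Remark \ref{usc} applies.

The first inequality in (\ref{sig}) follows by inclusion. By (c) we can choose smooth periodic functions $\psi$, depending linearly on $\xi$, such that $\av{\one_A|\xi+\nabla\psi|^2}\le\sigma(A)\xi\cdot\xi+\e|\xi|^2$. Let $E(x)=\xi+\nabla\psi(nx)$, so that $|E|^2\le C|\xi|^2$. For $v\in\cV(B_n)$ we have
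$$
2\av{v}\cdot\xi-\av{|v|^2}=\av{2v\cdot E-|v|^2}\le\av{\one_{A/n}|E|^2}+\av{\one_B|E|^2},
$$
and the second inequality follows.
\end{proof}

The last operation lowers each principal permeability by a prescribed factor, without affecting the scalar quantities.

\begin{lemma}[insertion of walls]\label{walls}
Let $s\in\{0,\infty\}$. Let $\Omega$ be a regular medium with lattice $L\ZZ^d$ and $K_s(\Omega)=\diag(k_j)$, and let $\theta_1,\dots,\theta_d\in[0,1]$. Then there are media $\Omega_m$, with lattices parallel to the axes, such that
$$
\ph(\Omega_m)\to\ph(\Omega),\qquad\tau_s(\Omega_m)\to\tau_s(\Omega),\qquad K_s(\Omega_m)\to\diag(\theta_jk_j).
$$
\end{lemma}

\begin{proof}
By (\ref{dil}) we may take $L=1$, and by a diagonal argument we may suppose $0<\theta_j<1$. Indices are taken modulo $d$. For a large integer $m$ let
$$
\delta_j(x)=\dist(x_j,m\ZZ),\qquad\delta=\min_j\delta_j,\qquad J_j=\bigl[m\lfloor\theta_jm\rfloor,m^2\bigr]+m^2\ZZ,
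$$
and define the $m^2$-periodic medium
$$
\Omega_m=\bigl(\Omega\cup\{\delta<1\}\bigr)\setminus\bigcup_{j=1}^d\bigl\{\delta_j\le\tfrac14,\ x_{j+1}\in J_j\bigr\}.
$$
We call the removed sets {\em walls}, and the components of $\{\delta>0\}$ {\em blocks}. Let $P(x)$ be the diagonal matrix whose $j$-th entry is $0$ if $x_{j+1}\in J_j$ and $1$ otherwise. It is constant on each block, and $\av{P}\to\diag(\theta_j)$.

Up to a null set, $\{\delta<2\}$ is a union of unit cells, with volume fraction at most $4d/m$. Hence $\ph(\Omega_m)\to\ph(\Omega)$. Each cube of side $3$ with integer vertices contains a unit cell in which $\Omega_m$ coincides with $\Omega$. By the Poincar\'e inequality we then have $\av{z^2}\le C\|z\|_s^2$ on $\cD(\Omega_m)$. Here and below $C$ is independent of $m$.

\smallskip
{\em Estimate from above.} Let $\zeta$ be a smooth periodic cut-off function with $\zeta=0$ on $\{\delta\le3/2\}$, $\zeta=1$ on $\{\delta\ge2\}$ and $|\nabla\zeta|\le C$. Fix $\xi$. On each block let $U$ and $p$ be the velocity and the pressure of $\Omega$ corresponding to the force $P\xi$. Taking the derivatives of $U$ blockwise, we have
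$$
\|U\|_s^2=\av{K_s(\Omega)P\xi\cdot P\xi}\to\sum_j\theta_jk_j\xi_j^2 .
$$
If $v\in\cV(\Omega_m)$, the restriction of $\zeta v$ to a block has compact support in $\Omega$. Testing with it the distributional equation (\ref{press}) and summing over the blocks, we get
$$
\av{\zeta v\cdot P\xi}=(U,\zeta v)_s-\av{p\,v\cdot\nabla\zeta}.
$$
The functions $1-\zeta$ and $\nabla\zeta$ vanish outside $\{\delta<2\}$. The energy of $U$ and the $L^2$ norm of $p$ on a unit cell are bounded. Hence
\begin{equation}\label{open}
\av{v\cdot P\xi}\le\bigl(\|U\|_s+Cm^{-1/2}\bigr)\|v\|_s .
\end{equation}

It remains to estimate the flow against the walls. Fix $j$ and set
$$
\chi=\min\{1,\dist(x_{j+1},\rr\setminus J_j)/m\},\qquad\rho=x_j-m\lfloor x_j/m\rfloor .
$$
The jumps of $\rho\chi$ lie inside the walls. Since $v$ is solenoidal, this gives
$$
0=\av{\chi v_j}+\av{\rho\,\partial_{j+1}\chi\,v_{j+1}} .
$$
Here $|\rho\,\partial_{j+1}\chi|\le1$. Outside a set of volume fraction $2/m$ we have $\partial_{j+1}\chi=0$ and $\chi=1-P_{jj}$. Therefore $|\av{(1-P_{jj})v_j}|\le Cm^{-1/2}\|v\|_s$, so that (\ref{open}) holds with $\xi$ in place of $P\xi$. We conclude that
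$$
K_s(\Omega_m)\xi\cdot\xi\le\bigl(\|U\|_s+Cm^{-1/2}\bigr)^2 .
$$
The proof of (\ref{open}), with $w$ in place of $U$ and no pressure, gives $\limsup_m\tau_s(\Omega_m)\le\tau_s(\Omega)$.

\smallskip
{\em Estimate from below.} For $\tau_s$ it suffices to use the test functions $\zeta z$ with $z\in\cD(\Omega)$.

For $K_s$, fix $\e>0$ and choose $v^j\in\cV(\Omega)$ with $\|v^j-u^{e_j}\|_s\le\e$ and $\av{v^j}=k_je_j$. The mean can be prescribed exactly because the mean values of the elements of $\cV(\Omega)$ form a finite-dimensional space. We can write $v^j=k_je_j+\dv\Phi^j$, with $\Phi^j$ smooth, periodic and skew-symmetric.

Let $\zeta_0$ be a smooth periodic cut-off function with $\zeta_0=0$ on $\{\delta\le1/2\}$ and $\zeta_0=1$ on $\{\delta\ge3/4\}$, whose derivatives are bounded independently of $m$. Let $\beta$ be smooth, with $\beta=0$ on $[0,1/3]$ and $\beta=1$ on $[1/2,\infty)$. We set
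$$
\chi_j=P_{jj}\prod_{i\ne j}\beta(\delta_i),\qquad \widetilde v^j=\chi_j\bigl(k_je_j+\dv(\zeta_0\Phi^j)\bigr).
$$
The function $\chi_j$ is smooth, is independent of $x_j$ and vanishes near all the walls. Where $\nabla\chi_j\ne0$ we have $\delta<1/2$, and the field in brackets is $k_je_j$. Hence $\widetilde v^j\in\cV(\Omega_m)$. These fields are bounded in $C^1$ and equal $P_{jj}v^j$ on $\{\delta\ge1\}$. Testing (\ref{def}) with $\sum_j\xi_j\widetilde v^j$ and using (\ref{energy}), we obtain
$$
\liminf_mK_s(\Omega_m)\xi\cdot\xi\ge\sum_j\theta_jk_j\xi_j^2-O(\e).
$$
Since $\e$ is arbitrary, the proof is complete.
\end{proof}

\section{Definition of the admissible set}
For $0\le s<\infty$ we denote by $\cK_s$ the set of pairs $(\tau,K)$, with $\tau\ge0$, $s\tau<1$ and $K$ a symmetric matrix, such that
\begin{equation}\label{adm}
0\le K\le\tau I,\qquad\tr\bigl(K(I-sK)^{-1}\bigr)\le\frac{(d-1)\tau}{1-s\tau}.
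\end{equation}
The set $\cK_0$ is the cone (\ref{static}). For $s>0$ we have $(\tau,K)\in\cK_s$ if and only if $(s\tau,sK)\in\cK_1$.

\begin{proposition}\label{param}
Let $\tau\ge0$ and $s\tau<1$. A pair $(\tau,K)$ with $K$ diagonal belongs to $\cK_s$ if and only if
$$
K=\diag(\theta_j)\,K^*,\qquad K^*=(\tau I-Q)(I-sQ)^{-1},
$$
where $\theta_j\in[0,1]$ and $Q\ge0$ is diagonal with $\tr Q=\tau$. Moreover, if $(\tau,K')\in\cK_s$ and $K'\ge K^*$, then $K'=K^*$.
\end{proposition}

\begin{proof}
The function $k(q)=(\tau-q)/(1-sq)$ is a decreasing bijection of $[0,\tau]$, and
$$
\frac{k(q)}{1-sk(q)}=\frac{\tau-q}{1-s\tau}.
$$
If the eigenvalues of $K$ are written as $k(q_j)$, the trace condition in (\ref{adm}) therefore reads $\sum_jq_j\ge\tau$. Decreasing the $q_j$ until equality holds, we get the first statement.

If $K'\ge K^*$, each ordered eigenvalue of $K'$ is at least the corresponding one of $K^*$, and the trace condition forces them to be equal. Thus $K'-K^*$ is non-negative with zero trace.
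\end{proof}

\section{Statement of the main result}
We can now describe the values that the transport coefficients may take together.

\begin{theorem}[optimal cross-property bounds]\label{main}
Let $d\ge2$ and $0\le s<\infty$.

{\rm(i)} Every medium satisfies $(\tau_s,K_s)\in\cK_s$, $s\tau_s\le\ph$ and $(\ph,\sigma)\in\cK_1$.

{\rm(ii)} Let $\ph\in(0,1)$ and $(\tau,K)\in\cK_s$ with $s\tau\le\ph$. Then there are connected media $\Omega_n$ with smooth boundary such that
$$
\ph(\Omega_n)\to\ph,\qquad\tau_s(\Omega_n)\to\tau,\qquad K_s(\Omega_n)\to K .
$$

{\rm(iii)} If $s=0$ and $\sigma$ is any matrix with $(\ph,\sigma)\in\cK_1$, then the media in {\rm(ii)} can be chosen so that also $\sigma(\Omega_n)\to\sigma$.
\end{theorem}

The condition $(\ph,\sigma)\in\cK_1$ is the known bound of \cite{HS,Tar,LC} for an insulating phase, which our argument recovers. We prove (i) in Section \ref{upper}, and (ii) and (iii) in Section \ref{opt}.

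\begin{remark}[isotropic media]
If $K_s=k_sI$, the bound reads
$$
k_s\le\frac{(d-1)\tau_s}{d-s\tau_s}.
$$
The right-hand side is increasing in $\tau_s$. The bound therefore remains valid when $\tau_s$ is computed with partially absorbing walls, since a Robin condition increases $\tau_s$ (cf.\ \cite{WJS}).
\end{remark}

\begin{example}[fissured media with cubic symmetry]
Fix $\ph\in(0,1)$. Let $A$ be an array of isolated cubic cavities with porosity $\ph$, so that $\sigma(A)=0$. Let $B$ be the space left between nearly touching solid cubes. Then $\ph(B)$ is small, and we show in Section \ref{opt} that $k_0/\tau_0$ is close to $(d-1)/d$ for $B$.

Lemmas \ref{fine} and \ref{reg} now give smooth connected media with cubic symmetry, whose tensors are hence exactly isotropic, such that the porosity tends to $\ph$ and
$$
\frac{k_0}{\tau_0}\to\frac{d-1}{d},\qquad\sigma\to0 .
$$
Thus $(d-1)/d$ is the best constant for isotropic media. The inequality $k_0\le\sigma\tau_0/\ph$ of \cite{TK} fails for these media by an arbitrarily large factor.
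\end{example}

\section{Upper bound}\label{upper}
We treat all $s\in[0,\infty]$ at once, and drop the index $s$ from $\tau$, $K$ and the norms. Let $\kappa$ run over the frequencies of the periodic Fourier series. We have
$$
(u,v)=\sum_\kappa\lambda_\kappa\,\overline{\widehat u_\kappa}\cdot\widehat v_\kappa,
$$
where $\lambda_\kappa=s+|\kappa|^2$ if $s<\infty$, and $\lambda_\kappa=1$ if $s=\infty$. Setting $b=\lambda_0$, we have to show that $(\tau,K)\in\cK_b$.

The function $w$ is not constant, since it has positive mean and vanishes in the solid. By (\ref{energy}),
\begin{equation}\label{var}
\sum_{\kappa\ne0}\lambda_\kappa|\widehat w_\kappa|^2=\tau-b\tau^2>0,
\end{equation}
so that $b\tau<1$.

Let $u=u^\xi$. Each component of $u$ is an admissible test function in the equation (\ref{EL}) for $w$, and hence
\begin{equation}\label{cross}
(w\eta,u)=K\xi\cdot\eta\qquad\hbox{for all }\eta\in\rr^d .
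\end{equation}
Taking $\eta=\xi$ we get $(K\xi\cdot\xi)^2\le\tau|\xi|^2K\xi\cdot\xi$. This is Torquato's inequality $K\le\tau I$, and it shows that $I-bK$ is invertible.

We now take $\eta=(I-bK)\xi$ and set
$$
a=K\xi\cdot\eta=K\xi\cdot\xi-b|K\xi|^2=K(I-bK)^{-1}\eta\cdot\eta .
$$
Removing the zero frequency from (\ref{energy}) and (\ref{cross}), we obtain
$$
\sum_{\kappa\ne0}\lambda_\kappa|\widehat u_\kappa|^2=a,\qquad
\sum_{\kappa\ne0}\lambda_\kappa\overline{\widehat w_\kappa}\;\eta\cdot\widehat u_\kappa=(1-b\tau)\,a .
$$
Since $u$ is solenoidal, in the last sum $\eta$ can be replaced by $\Pi_\kappa\eta$, where $\Pi_\kappa=I-\kappa\otimes\kappa/|\kappa|^2$. The Cauchy--Schwarz inequality gives
$$
(1-b\tau)^2a\le T\eta\cdot\eta,\qquad\hbox{where }\ T=\sum_{\kappa\ne0}\lambda_\kappa|\widehat w_\kappa|^2\,\Pi_\kappa .
$$
As $\eta$ is arbitrary, this is the matrix inequality
$$
K(I-bK)^{-1}\le(1-b\tau)^{-2}\,T .
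$$
By (\ref{var}) we have $\tr T=(d-1)\tau(1-b\tau)$, and the trace condition in (\ref{adm}) follows.

Finally, for $s<\infty$ we have $s\tau^2\le s\ph\av{w^2}\le\ph\tau$, that is, $s\tau\le\ph$. This proves Theorem \ref{main}(i).

\section{Optimality}\label{opt}
We first construct the matrices $K^*$ of Proposition \ref{param} for $s=0$ and for $s=\infty$. Up to a rotation we work with diagonal matrices. By a diagonal argument we may suppose that $Q=\diag(q_j)$ with all $q_j>0$.

\subsection{Thin fissures}
Let $\tau=\sum_jq_j$. For small $h>0$ we set
$$
h_j=\tfrac h2(12q_j)^{1/3},\qquad\Sigma_j=\{\dist(x_j,\ZZ)<h_j\},\qquad\Omega^h=\bigcup_{j=1}^d\Sigma_j .
$$
This medium is regular, is invariant under the coordinate reflections, and has porosity $O(h)$. The Poiseuille profiles $w_j=\frac12\bigl(h_j^2-\dist(x_j,\ZZ)^2\bigr)_+$ satisfy $\av{w_j}=\|w_j\|_0^2=h^3q_j$, and their gradients are mutually orthogonal.

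The field $v=\sum_jw_j(\xi-\xi_je_j)$ is solenoidal and vanishes outside $\Omega^h$. It satisfies $\av{v}\cdot\xi=\|v\|_0^2=h^3(\tau I-Q)\xi\cdot\xi$, so that
\begin{equation}\label{fis1}
K_0(\Omega^h)\ge h^3(\tau I-Q).
\end{equation}

To estimate $\tau_0$, let $z\in\cD(\Omega^h)$ and $\Sigma_j'=\Sigma_j\setminus\bigcup_{i\ne j}\Sigma_i$. The maximal segments of $\Sigma_j'$ parallel to $e_j$ have both ends in the solid. Integrating by parts along them, we get
$$
\sum_j\av{\one_{\Sigma_j'}z}=\sum_j\av{\one_{\Sigma_j'}\partial_jw_j\,\partial_jz}\le(h^3\tau)^{1/2}\|z\|_0 .
$$
The rest of $\Omega^h$ has volume fraction $O(h^2)$. The solid fills a fixed proportion of every cube of side $4\max_jh_j$, so that $\av{z^2}\le Ch^2\|z\|_0^2$. The contribution of the rest of $\Omega^h$ to $\av{z}$ is thus at most $Ch^2\|z\|_0$, and
\begin{equation}\label{fis2}
\tau_0(\Omega^h)\le h^3(\tau+Ch^{1/2}).
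\end{equation}

Let $(\tau',K')$ be a cluster point of $h^{-3}(\tau_0(\Omega^h),K_0(\Omega^h))$ as $h\to0$. By (\ref{fis1}), (\ref{fis2}) and Theorem \ref{main}(i), we have $K'\ge\tau I-Q$ and
$$
(d-1)\tau\le\tr K'\le(d-1)\tau'\le(d-1)\tau .
$$
Hence $\tau'=\tau$ and $K'=\tau I-Q$. We now dilate $\Omega^h$ by $h^{-3/2}$, and apply Lemma \ref{walls} and Proposition \ref{param}. We obtain that
\begin{equation}\label{concl0}
\hbox{every pair in $\cK_0$ is a limit of pairs $(\tau_0,K_0)$ of media with porosity tending to $0$.}
\end{equation}

\subsection{Sequential laminates}
Let $\ph=\sum_jq_j<1$. We use the classical optimal laminates (see \cite{Tar,Milton}), written in terms of Hessians so as to obtain smooth test fields.

We construct smooth functions $\Psi_n$, even in each variable, with $\Psi_n-\frac12Qx\cdot x$ periodic. We also construct periodic sets $S_n$, invariant under the coordinate reflections and made of finitely many disjoint closed boxes per cell. The matrices $H_n=\nabla^2\Psi_n$ will be equibounded, and with $\Omega_n=\rr^d\setminus S_n$ they will satisfy
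\begin{equation}\label{lam}
H_n=0\ \hbox{ near }S_n,\qquad\av{|\tr H_n-\one_{\Omega_n}|}\to0 .
\end{equation}

Let $Q_j=\diag(q_1,\dots,q_j,0,\dots,0)$ and $c_j=1-\sum_{i<j}q_i$, so that $c_j>q_j$. We start from $\frac12Qx\cdot x$ and a box which almost fills the unit cell, and proceed for $j=d,\dots,1$. Suppose that the Hessian equals $Q_j$ near a finite family of boxes. Choose a smooth even $1$-periodic function $\psi$ such that $q_j+\psi''$ takes values in $[0,c_j]$, and equals $0$ and $c_j$ on two intervals which almost fill the period. We add to the current function
$$
N^{-2}\zeta(x)\psi(Nx_j).
$$
Here $\zeta$ is a symmetric cut-off function supported in the boxes and equal to $1$ on slightly smaller ones, and $N$ is a large integer.

The Hessian changes by $\zeta\psi''(Nx_j)\,e_j\otimes e_j+O(1/N)$. Up to a set of small measure, the old boxes split into two parts. On the first the Hessian has trace $\sum_{i<j}q_i+c_j=1$. The second is a finite family of new boxes, near which the Hessian equals $Q_{j-1}$. Since $Q_0=0$, after $d$ steps we obtain (\ref{lam}).

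As $\av{H_n}=Q$, it follows from (\ref{lam}) that
$$
\ph(\Omega_n)\to\ph,\qquad\av{(\tr H_n)^2}\to\ph,\qquad\av{H_n\tr H_n}\to Q .
$$
Two integrations by parts give $\av{H_n^2}-Q^2=\av{H_n\tr H_n}-\ph Q$. The columns of $V_n=(\tr H_n)I-H_n$ belong to $\cV(\Omega_n)$, and we have
$$
\av{V_n}=\ph I-Q,\qquad\av{V_n^2}\to(\ph I-Q)(I-Q).
$$
Testing (\ref{def}) with $V_n(I-Q)^{-1}\xi$, we see that every cluster point of $\sigma(\Omega_n)$ is at least $(\ph I-Q)(I-Q)^{-1}$. By Theorem \ref{main}(i) and Proposition \ref{param} it equals this matrix. The media $\Omega_n$ are regular and $\sigma(\Omega_n)$ is diagonal, so Lemma \ref{walls} shows that
\begin{equation}\label{concl1}
\hbox{every pair in $\cK_1$ is a limit of pairs $(\ph,\sigma)$ of media.}
\end{equation}

\subsection{Media with two pore systems}
By Lemma \ref{reg}, the media in (\ref{concl0}) and (\ref{concl1}) may be taken regular. By the same lemma, it suffices to prove (ii) and (iii) without requiring smoothness or connectedness.

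Let $s=0$ and $\e>0$. By (\ref{concl1}) there is a regular medium $A$ with $(\ph(A),\sigma(A))$ within $\e$ of $(\ph,\sigma)$. Rational matrices are dense in $SO(d)$. After a small rotation we may thus suppose that $A$ is periodic with respect to a cubic lattice parallel to the principal axes of $K$.

Let $C$ be the constant in (\ref{sig}). By (\ref{concl0}) there is a regular medium $B$, with lattice parallel to the same axes, such that $(\tau_0(B),K_0(B))$ is within $\e$ of $(\tau,K)$ and $(1+C)\ph(B)<\e$. We dilate $A$ so that it has the same period as $B$. By Lemma \ref{fine}, for large $n$ the quadruple of $B\cup\frac1nA$ is within $O(\e)$ of $(\ph,\sigma,\tau,K)$. This proves (iii), and (ii) for $s=0$.

Let now $s>0$. By the parameterization in Proposition \ref{param} and a diagonal argument, we may suppose that $0<s\tau<\ph$. By (\ref{concl1}) there is a regular medium $B$ with $(\ph(B),\sigma(B))$ close to $(s\tau,sK)$. By (\ref{dil}) and (\ref{high}), after a large dilation $(\tau_s(B),K_s(B))$ is close to $(\tau,K)$. We then apply Lemma \ref{fine} with any regular $A$ of porosity $(\ph-s\tau)/(1-s\tau)$. The proof of Theorem \ref{main} is complete.

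\section{The case of equality}
In this section $s=0$, and we write $\tau$ and $K$ for $\tau_0$ and $K_0$. We look for single media, rather than sequences, for which the trace bound is an equality.

\subsection{A free-boundary problem}

\begin{proposition}\label{equal}
A regular medium satisfies $\tr K=(d-1)\tau$ if and only if there are a symmetric matrix $Q$ and a function $\Psi$, with $\Psi-\frac12Qx\cdot x$ periodic, such that
\begin{equation}\label{fb}
\Delta\Psi=w\ \hbox{ in }\rr^d,\qquad\nabla^2\Psi=0\ \hbox{ a.e.\ outside }\Omega .
\end{equation}
In this case $u^\xi=w\xi-\nabla^2\Psi\,\xi$ and $K=\tau I-Q$.
\end{proposition}

\begin{proof}
Suppose that (\ref{fb}) holds. Then $\Psi\in H^3_{\rm loc}$ and $\tr Q=\tau$. The field $u=w\xi-\nabla^2\Psi\,\xi$ is solenoidal and vanishes outside $\Omega$. For $v\in\cV(\Omega)$ we have $(\nabla^2\Psi\,\xi,v)_0=0$, and hence $(u,v)_0=\av{v}\cdot\xi$. Thus $u=u^\xi$, and taking mean values we get $K=\tau I-Q$.

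Conversely, let $v^j=we_j-u^{e_j}$, so that $\dv v^j=\partial_jw$. By (\ref{energy}) and (\ref{cross}),
$$
\sum_j\av{|\nabla v^j|^2}=d\tau-\tr K,\qquad\sum_j\av{(\dv v^j)^2}=\tau .
$$
If $\tr K=(d-1)\tau$ these sums are equal. For $\kappa\ne0$ the Fourier coefficient $\widehat v^j_\kappa$ is then parallel to $\kappa$, and so it equals $\widehat w_\kappa\kappa_j\kappa/|\kappa|^2$. The matrix with columns $v^j$ has mean value $Q=\tau I-K$, with $\tr Q=\tau$. It is therefore the Hessian of a function $\Psi$ satisfying (\ref{fb}).
\end{proof}

Parallel slabs with normal $\nu$ satisfy (\ref{fb}) with $Q=\tau\,\nu\otimes\nu$. We now show that there are also isotropic solutions.

\subsection{Optimal arrays of grains}

\begin{theorem}[exact attainment]\label{exact}
Let $d\ge3$. There is $\e_0>0$ with the following property. Let $1-\e_0<\ph<1$, and let $Q$ be symmetric with $\tr Q=1$ and $|Q-I/d|<\e_0$. Then there is a medium of porosity $\ph$, whose solid consists of one star-shaped grain of class $C^1$ per cell, such that
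$$
K=\tau(I-Q).
$$
In particular, the choice $Q=I/d$ gives $K=\frac{d-1}d\tau I$.
\end{theorem}

\begin{proof}
We keep the grain close to the unit ball and let the period be $1/\e$, with $\e$ small.

\smallskip
{\em Reduction to equations on the sphere.} Let $\Gamma$ be the Newtonian kernel, with $-\Delta\Gamma=\delta_0$. Let $E$ be a radial function with $\nabla E=-\frac12x\Gamma$, so that $-\Delta E=\Gamma$. The kernel
\begin{equation}\label{M}
M=\nabla^2E=-\tfrac12(\Gamma I+x\otimes\nabla\Gamma)
\end{equation}
is homogeneous of degree $2-d$. Let $E_\e$ be a solution of $\Delta^2E_\e=\delta_0-\e^d$ on the torus of side $1/\e$, and let $M_\e=\nabla^2E_\e$. By scaling,
$$
M_\e(x)=M(x)+\e^{d-2}R(\e x),
$$
where $R=\nabla^2(E_1-E)$ is even and smooth near the origin. For bounded $x$ we use this formula also for small $\e\le0$.

Fix $\alpha\in(0,1)$. Let $X$ and $Y$ be the closures of the smooth even functions in $C^{1,\alpha}(\Sph)$ and in $C^{0,\alpha}(\Sph)$, respectively. Let $X_0\subset X$ be the subspace of functions with zero mean, and let $\pi:X\to X_0$ subtract the mean. For small $r\in X_0$ we set $\gamma(\omega)=(1+r(\omega))\omega$, and we denote by $S$ the closed region bounded by $\gamma(\Sph)$. For $f\in Y$ we define
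\begin{equation}\label{mu}
\mu=\gamma_\#(f\,d\omega)+t\,\one_S\,dx,\qquad t=\frac{\e^d}{1-\e^d|S|}\int_{\Sph}f\,d\omega,
\end{equation}
where $\gamma_\#$ denotes the push-forward. Note that $t=\e^d\mu(S)$. We set $H=Q+M_\e*\mu$ and consider the map
$$
F(r,f,\e,Q)=\Bigl((\tr H)\circ\gamma,\ \pi\bigl((Hx\cdot x)\circ\gamma\bigr)\Bigr)\in X\times X_0 .
$$
It is of class $C^1$, by Lemma \ref{layer} and the smoothness of $R$.

Suppose that $F=0$, with $\e>0$ and $f>0$, and let $\Omega=\rr^d\setminus(S+\e^{-1}\ZZ^d)$. We have $H=\nabla^2\Psi$ with $\Psi=\frac12Qx\cdot x+E_\e*\mu$. The function $W=\tr H=\Delta\Psi$ is continuous, belongs to $H^1$ and satisfies $-\Delta W=t-\mu$ on the torus. It is harmonic inside $S$ and vanishes on $\partial S$, so it vanishes on $S$. Since $-\Delta W=t$ in $\Omega$, we have $W=tw$.

It follows that $\Psi$ is harmonic inside $S$. The operator $\Psi\mapsto\nabla^2\Psi\,x\cdot x$ multiplies a homogeneous polynomial of degree $l$ by $l(l-1)$, and it preserves harmonicity. Thus $Hx\cdot x$ is harmonic inside $S$, constant on $\partial S$ and zero at the origin. Hence it vanishes in $S$. All the terms of degree $l\ge2$ in the Taylor series of $\Psi$ at $0$ are then zero, and by analyticity $H=0$ on $S$.

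Therefore $\Psi/t$ satisfies (\ref{fb}). We have $\tau=\av{W}/t=1/t$, and Proposition \ref{equal} gives $K=\tau(I-Q)$.

\smallskip
{\em Solution of the equations.} At the point $(r,f,\e,Q)=(0,d-2,0,I/d)$ we have $\Gamma*\mu=1$ in the unit ball. There $H$ is the Hessian of a radial harmonic function, so that $H=0$ in the ball and $F=0$. We show that the derivative of $F$ with respect to $(r,f)$ at this point is an isomorphism of $X_0\times Y$ onto $X\times X_0$.

Let $Z$ be a spherical harmonic of degree $l\ge2$. For $|x|<\rho$ we have
\begin{equation}\label{expan}
\int_{\Sph}E(x-\rho\omega)Z(\omega)\,d\omega=\frac{Z(x/|x|)}{2(2l+d-2)}\Bigl(\frac{\rho^{4-d-l}|x|^l}{2l+d-4}-\frac{\rho^{2-d-l}|x|^{l+2}}{2l+d}\Bigr).
\end{equation}
Indeed, the form of the right-hand side follows from biharmonicity, rotation invariance and scaling. The two coefficients are found by applying $-\Delta$ to $E(x-y)$ in $x$ and in $y$, since the corresponding integral of $\Gamma$ is $\rho^{2-d-l}|x|^lZ/(2l+d-2)$.

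Let $\Lambda$ be the Dirichlet-to-Neumann operator of the ball, so that $\Lambda Z=lZ$. For a variation $(\dot r,\dot f)$ we set
$$
g=\dot f-(d-2)(\Lambda+d-2)\dot r .
$$
By the Schauder estimates, $(\dot r,\dot f)\mapsto(\dot r,g)$ is an automorphism of $X_0\times Y$, and $2\Lambda+d-2$ is an isomorphism of $X$ onto $Y$.

The unperturbed $H$ vanishes in the whole ball. By the last statement of Lemma \ref{layer}, for smooth $\dot r$ and $\dot f$ the variation of $H\circ\gamma$ is therefore the interior boundary value of the variation of $H$. We compute the latter on spherical harmonics by differentiating in $\rho$ the integrals above. Since even spherical harmonics span dense subspaces, we obtain the following two facts.

$\bullet$ The variation of the first component of $F$ is $-(2\Lambda+d-2)^{-1}g$.

$\bullet$ If $g=0$, the variation of the second component is $\mathcal L\dot r$, where
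$$
\mathcal LZ=\frac{(d-2)\,l(l-1)}{(2l+d-4)(2l+d-2)}\,Z .
$$

The derivative is thus triangular, and it remains to invert $\mathcal L$ on $X_0$. Only degrees $l\ge2$ occur in $X_0$, so $\mathcal L$ is injective. By partial fractions, $\mathcal L-\frac{d-2}4$ is a linear combination of $(2\Lambda+d-4)^{-1}$ and $(2\Lambda+d-2)^{-1}$, which are compact on $X_0$. By the Fredholm alternative $\mathcal L$ is invertible.

The implicit function theorem now gives a solution $(r,f)$ of $F=0$, with $f>0$, which depends continuously on $(\e,Q)$ near $(0,I/d)$. The porosity $1-\e^d|S|$ is continuous in $\e$ and tends to $1$ as $\e\to0$. Since $|S|$ is bounded below, it takes all the values in an interval $(1-\e_0,1)$ independent of $Q$.
\end{proof}

\begin{remark}
Theorem \ref{main} shows that the bound is optimal at every porosity. Theorem \ref{exact} gives exact attainment only for porosities close to $1$. We do not know whether its family of grains can be continued to all porosities.
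\end{remark}

\section{Appendix}
We use the following theorem of Lanza de Cristoforis and Rossi \cite{LR}. For $n\ge1$ and $\alpha\in(0,1)$, the single-layer map
$$
\mathcal S(\gamma,f)(\omega)=\int_{\Sph}\Gamma\bigl(\gamma(\omega)-\gamma(\omega')\bigr)f(\omega')\,d\omega'
$$
is real analytic, with values in $C^{n,\alpha}(\Sph)$, as a function of the embedding $\gamma\in C^{n,\alpha}(\Sph;\rr^d)$ and of the density $f\in C^{n-1,\alpha}(\Sph)$. We have absorbed in $f$ the area element of $\gamma$, which is analytic in $\gamma$.

\begin{lemma}\label{layer}
Let $\mu$ be as in {\rm(\ref{mu})}, with $t\in\rr$ regarded as an independent variable. For small $r$ the map $(r,f,t)\mapsto(M*\mu)\circ\gamma$ is analytic from $X_0\times Y\times\rr$ to $C^{1,\alpha}$, and its value is smooth when $r$ and $f$ are smooth. If $r$ and $f$ are smooth functions of $\omega$ and of a real parameter $\lambda$, then the restriction of $M*\mu$ to $S$ is smooth in $(x,\lambda)$ up to $\partial S$.
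\end{lemma}

\begin{proof}
We have $z_i\partial_j\Gamma(z)=\frac d{dh}\Gamma(z+hz_ie_j)|_{h=0}$. The kernels involved are $O(|z|^{2-d})$, so we may differentiate under the integral sign. By (\ref{M}), the surface part of $(M_{ij}*\mu)\circ\gamma$ equals
$$
-\tfrac12\,\delta_{ij}\,\mathcal S(\gamma,f)-\tfrac12\,\frac d{dh}\mathcal S(\gamma+h\gamma_ie_j,f)\Big|_{h=0},
$$
which is analytic in $(\gamma,f)$. For the volume part, the divergence theorem gives
$$
(M*\one_S)(x)=\frac12\int_{\partial S}\Gamma(x-y)\,(x-y)\otimes\nu(y)\,d\mathcal H^{d-1}(y),
$$
where $\nu$ is the outer normal. This is a combination of single layers, with coefficients affine in $x$ and with densities which are polynomials in $\gamma$ and its first derivatives. The first statement follows from the case $n=1$ of the theorem above, and the smoothness of the value from the case of arbitrary $n$.

The function $M*\mu$ is continuous across $\partial S$. By (\ref{M}) and the last formula, inside $S$ it is a combination of single-layer potentials and of their first derivatives, with coefficients affine in $x$. These potentials are harmonic inside $S$, and their boundary values are smooth in $(\omega,\lambda)$. The last statement then follows from the Schauder estimates for the Dirichlet problem.
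\end{proof}

\end{document}
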